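\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\spnewtheorem{clm}{Claim}{\bfseries}{\itshape}
\newcommand{\boxi}{\operatorname{box}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title{Lower Bounds for Boxicity and the Dimension of Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \emph{boxicity} of a graph is the least $b$ for which it is an
intersection graph of axis-parallel boxes in $\mathbb{R}^b$. The
\emph{dimension} of a partial order is the least number of linear orders
whose intersection it is. For a bipartite graph, boxicity is closely tied to
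the dimension of the lattice of maximal bicliques. In 1988, F\"uredi and Kahn
conjectured that the least size $f(d)$ of a lattice of dimension $d$ is
$\Theta(d^2)$, and left open even whether $f(d)/d\to\infty$. We give a new
method for proving lower bounds on both parameters, disprove the conjecture,
and answer the second question. Our results are the following:
\begin{enumerate}
\item There are lattices with $N$ elements and dimension at least
$N^{10/19-o(1)}$. There are bipartite graphs with at most $N$ maximal
bicliques and boxicity at least $N^{10/19-o(1)}$. In particular,
$f(d)\le d^{19/10+o(1)}$.
\item Every lattice with $N$ elements has dimension at most
$N\exp(-\Omega(\log^{1/3}N))$. In particular, $f(d)/d\to\infty$.
\item The logarithmic factor in the spectral lower bound for boxicity of
Adiga, Chandran and Sivadasan cannot be removed. This answers a question of
theirs.
\end{enumerate}
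\end{abstract}

\section{Introduction}
All graphs and partial orders in this paper are finite. A \emph{box} in
$\mathbb{R}^b$ is a product of $b$ closed intervals. The \emph{boxicity}
$\boxi(G)$ of a graph $G$, defined by Roberts \cite{roberts}, is the least $b$
such that the vertices can be assigned boxes in $\mathbb{R}^b$ that meet
exactly when the vertices are adjacent. Looking at one coordinate at a time,
we see that $\boxi(G)$ is also the least number of interval graphs on $V(G)$
whose edge sets have intersection $E(G)$.

The \emph{dimension} $\dim(P)$ of a partial order $P$, defined by Dushnik and
Miller \cite{dm}, is the least number of linear extensions of $P$ whose
intersection is $P$. Adiga, Bhowmick and Chandran \cite{abc} showed that the
boxicity of a bipartite graph is within a factor of two of the dimension of
the corresponding order of height two. Since then, bounds have been carried
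between the two subjects in both directions.

A \emph{lattice} is a partial order in which any two elements have a join and
a meet. The maximal bicliques of a bipartite graph $H$ form a lattice
$\LL(H)$, and every lattice arises in this way (see Section
\ref{sec:lattices}). We study how large $\boxi(H)$ and $\dim(\LL(H))$ can be
in terms of $|\LL(H)|$.

\subsection{Some Known Bounds on Boxicity and Dimension}
Adiga, Chandran and Sivadasan \cite{acs} developed general lower bounds for
boxicity from vertex-isoperimetric properties. They showed that almost all
graphs on $n$ vertices have boxicity $\Omega(n)$. They also proved that a
connected $k$-regular graph $G$ on $n$ vertices, whose second largest
eigenvalue in absolute value is $\lambda$, satisfies
\begin{equation}\label{eqn:acs}
\boxi(G)\ \ge\ \frac{k^2/\lambda^2}{\log(1+k^2/\lambda^2)}\cdot
\frac{n-k-1}{2n},
\end{equation}
gave an analogue for bipartite graphs, and asked whether the logarithm can be
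dropped. In terms of the maximum degree $\Delta$, the largest possible
boxicity and dimension are now known to be $\Theta(\Delta\log\Delta)$. The
lower bound comes from the random orders of Erd\H{o}s, Kierstead and Trotter
\cite{ekt}. The upper bound is due to Groenland, Montgomery, Nenadov and
Sauermann \cite{gmns}, following work of Scott and Wood \cite{sw}.

Dense random graphs have very many maximal bicliques, so they say little about
lattices. Let $f(d)$ be the least size of a lattice of dimension at least
$d$.\footnote{Asking for dimension exactly $d$ gives the same function.
Deleting a join-irreducible element leaves a lattice and lowers the dimension
by at most one.} The Boolean lattice shows that $f(d)\le 2^d$. The function
was studied by Ganter, Nevermann, Reuter and Stahl \cite{gnrs} and by F\"uredi
and Kahn \cite{fk}. The latter proved that the lattice of a projective plane
of order $q$ has dimension $\Omega(q/\log q)$, and hence that
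$f(d)=O(d^2\log^2d)$. They conjectured that
\[
f(d)=\Theta(d^2),
\]
came close to this for lattices of height three, and noted that it was unknown
whether $f(d)/d\to\infty$. We know of no later construction that beats the
exponent $2$, and of no proof that $f(d)/d\to\infty$.

Sublinear bounds on dimension are known for orders that exclude a fixed
standard example $S_r$. Bir\'o, Hamburger and P\'or \cite{bhp} proved the
bound $o(N)$, and Hodor, Micek and Trotter \cite{hmt} recently improved it to
$O(N^{1-c_r})$. These results do not apply to lattices, since a lattice with
$N$ elements may contain $S_r$ with $r=\lfloor\log_2N\rfloor$.

\subsection{Our Results}
Our method takes lexicographic powers of one fixed oriented graph. The growth
rate of the resulting lattices depends only on the transitive triangles
through a single vertex. The starting graph may therefore have any number of
maximal bicliques.
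\begin{enumerate}
\item For every $\epsilon>0$ and all large $N$, there is a bipartite graph $H$
with at most $N$ vertices and $|\LL(H)|\le N$ such that $\boxi(H)$ and
$\dim(\LL(H))$ are both at least $N^{10/19-\epsilon}$ (Theorem
\ref{thm:main}, Section \ref{sec:cons}). Thus the conjecture of F\"uredi and
Kahn fails by a power of $d$.
\begin{remark}
The starting graph overlays two blow-ups of random graphs, and destroys each
two-coloured triangle by deleting its edge of the minority colour. This idea
is due to Hefty, Horn, King and Pfender \cite{hhkp}, who used it to bound the
Ramsey number $R(3,k)$. We delete edges in whole blocks and then add edges
inside the sides of the blocks. This creates many triangles, all of a very
restricted kind.
\end{remark}
\item For large $N$, every lattice with $N$ elements has dimension at most
$N\exp(-\frac1{200}\log^{1/3}N)$ (Theorem \ref{thm:upper}, Section
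\ref{sec:upper}). Together with the first result, this gives
\[
d\exp\left(\tfrac1{200}\log^{1/3}d\right)\ \le\ f(d)\ \le\ d^{19/10+o(1)}
\]
for large $d$. We do not determine the exponent of $f$. In particular, we do
not know whether $f(d)=d^{1+o(1)}$.
\item The first result is out of reach of the spectral bound for regular
bipartite graphs of density at most $1/2$, because these satisfy
$k^2/\lambda^2\le4\sqrt{|\LL(H)|}$ (Theorem \ref{thm:barrier}, Section
\ref{sec:spec}).
\item There are graphs with $k^2/\lambda^2\to\infty$ for which
(\ref{eqn:acs}) is tight up to a factor of $25$ (Theorem \ref{thm:tight},
Section \ref{sec:spec}). So the logarithm in (\ref{eqn:acs}) is necessary.
\end{enumerate}

\section{Preliminaries}
Logarithms are natural unless a base is shown, and $[n]=\{1,\dots,n\}$. The
all-ones matrix is $J$, and the norm of a matrix is its operator norm.

\subsection{Strong Boundaries and Lattices}\label{sec:lattices}
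Let $H$ be a bipartite graph with parts $A$ and $B$. As in \cite{acs}, the
\emph{strong vertex-boundary} $N_S(Y)$ of a set $Y\subseteq B$ consists of the
vertices of $A$ adjacent to all of $Y$. We put $N_S(\emptyset)=A$ and
\[
\LL(H)=\{N_S(Y): Y\subseteq B\}.
\]
This family contains $A$ and is closed under intersection, so it is a lattice
under inclusion. Its members are the $A$-sides of the maximal bicliques of
$H$, where we allow one side of a biclique to be empty. A lattice $L$ is
isomorphic to $\LL(H)$ if $A$ and $B$ are copies of $L$ and adjacency is the
relation $\le$.

For $u\in A$, let $a_u$ be the least member of $\LL(H)$ that contains $u$. For
$w\in B$, let $b_w=N_S(\{w\})$. Then
\begin{equation}\label{eqn:ab}
a_u\subseteq b_w\iff uw\in E(H).
\end{equation}

\begin{observation}\label{obs:boxdim}
$\boxi(H)\le\dim(\LL(H))+2$.
\end{observation}
\begin{proof}
Let $N=|\LL(H)|$, and regard a linear extension as a bijection
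$\pi:\LL(H)\to[N]$. Assign the interval $[\pi(a_u),N]$ to $u\in A$ and the
interval $[1,\pi(b_w)]$ to $w\in B$. Do this for a smallest family of linear
extensions whose intersection is $\LL(H)$. By (\ref{eqn:ab}), the resulting
interval graphs intersect in $H$ with both parts made into cliques. Two more
interval graphs remove the edges inside $A$ and inside $B$.\qed
\end{proof}

\subsection{Oriented Graphs}
An \emph{oriented graph} is a digraph with no loops and no $2$-cycles. A
\emph{triangle} is a triangle of the underlying graph, with any orientation. A
set of vertices is \emph{acyclic} if it induces no directed cycle, that is, if
it can be ordered so that all its arcs point forwards. The largest size of an
acyclic set of $D$ is denoted by $\ac(D)$.

Let $H(D)$ be the bipartite graph with parts $\{p^-:p\in V(D)\}$ and
$\{p^+:p\in V(D)\}$, in which $q^-p^+$ is an edge if and only if $q\to p$. For
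$X\subseteq V(D)$, let
\[
\Gamma_D(X)=\{q\in V(D): q\to p\mbox{ for all }p\in X\}.
\]
We identify $\LL(H(D))$ with the family $\LL(D)$ of all sets $\Gamma_D(X)$.

\begin{definition}
Let $N^+(p)$ be the set of out-neighbours of $p$. The \textbf{local lattice}
of $D$ at $p$ is
\[
\LL_p(D)=\{\Gamma_D(X\cup\{p\}):X\subseteq N^+(p)\},
\]
and $\loc(D)=\max_p|\LL_p(D)|$.
\end{definition}

The \emph{lexicographic product} $D[F]$ has vertex set $V(D)\times V(F)$, with
$(q,u)\to(p,w)$ if $q\to p$, or if $q=p$ and $u\to w$. It is oriented if $D$
and $F$ are.

\subsection{Probabilistic Tools}
For a binomial random variable $X$ with mean $\mu$ we use the following
Chernoff bounds \cite{mu}:
\[
\Pr[X\le(1-\epsilon)\mu]\le e^{-\epsilon^2\mu/2}\quad(0<\epsilon<1),\qquad
\Pr[X\ge2\mu]\le e^{-\mu/3},
\]
\begin{equation}\label{eqn:chernoff}
\Pr[X\ge R]\le2^{-R}\quad(R\ge6\mu).
\end{equation}
We also use one result on random matrices.

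\begin{theorem}\label{thm:norm}
\textnormal{\textbf{(Lei and Rinaldo \cite[Theorem 5.2]{lr})}}
There is a constant $C$ with the following property. If $np\ge\log n$ and $A$
is the adjacency matrix of the random graph $\mathcal{G}(n,p)$, then
$\|A-\Ex A\|\le C\sqrt{np}$ with probability at least $1-1/n$.
\end{theorem}

\section{The Method: Based on Lexicographic Powers}

\subsection{Lower Bound Theorem}
The first lemma is a form of the usual alternating cycle argument of dimension
theory \cite{trotter}.

\begin{lemma}\label{lem:acyclic}
Let $D$ be an oriented graph on $v$ vertices. Then
\[
\dim(\LL(D))\ge\frac{v}{\ac(D)}\qquad\mbox{and}\qquad
\boxi(H(D))\ge\frac{v}{2\ac(D)}.
\]
\end{lemma}
\begin{proof}
By (\ref{eqn:ab}), $\LL(D)$ has elements $a_p,b_p$ for $p\in V(D)$ such that
$a_q\subseteq b_p$ if and only if $q\to p$. Take linear extensions whose
intersection is $\LL(D)$. Since $a_p\not\subseteq b_p$, one of them has
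$b_p<a_p$. For a fixed extension, the set of all $p$ with $b_p<a_p$ is
acyclic, because an arc $q\to p$ inside it gives $a_q\le b_p<a_p$. This proves
the first bound.

Now take interval graphs whose intersection is $H(D)$, and write $l(\cdot)$
and $r(\cdot)$ for the end-points of intervals. For each $p$, the intervals of
$p^-$ and $p^+$ are disjoint in one of these graphs. For a fixed interval
graph, the set of all $p$ with $r(p^+)<l(p^-)$ is acyclic, because an arc
$q\to p$ inside it gives $l(q^-)\le r(p^+)<l(p^-)$. By reflection, the set of
all $p$ with $r(p^-)<l(p^+)$ is acyclic too. This proves the second
bound.\qed
\end{proof}

\begin{lemma}\label{lem:product}
Let $D$ and $F$ be oriented graphs. Then $\ac(D[F])\le\ac(D)\ac(F)$, and
\[
|\LL(D[F])|\le|\LL(D)|+|V(D)|\cdot\loc(D)\cdot|\LL(F)|.
\]
\end{lemma}
\begin{proof}
An acyclic set of $D[F]$ has an acyclic projection to $D$, and each of its
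fibres is acyclic in $F$. This gives the first inequality.

Let $X\subseteq V(D[F])$ have projection $P\subseteq V(D)$ and fibres
$X_p\subseteq V(F)$. A vertex $(q,u)$ with $q\notin P$ belongs to
$\Gamma_{D[F]}(X)$ exactly when $q\in\Gamma_D(P)$. A vertex $(q,u)$ with
$q\in P$ belongs to it exactly when $P\setminus\{q\}\subseteq N^+(q)$ and
$u\in\Gamma_F(X_q)$. As $D$ has no $2$-cycles, at most one $q\in P$ satisfies
$P\setminus\{q\}\subseteq N^+(q)$.

If there is no such $q$, then $\Gamma_{D[F]}(X)=\Gamma_D(P)\times V(F)$, which
leaves at most $|\LL(D)|$ possibilities. If there is one, then
\[
\Gamma_{D[F]}(X)=\bigl(\Gamma_D(P)\times V(F)\bigr)\cup
\bigl(\{q\}\times\Gamma_F(X_q)\bigr)
\]
and $\Gamma_D(P)\in\LL_q(D)$. This leaves at most
$|V(D)|\loc(D)|\LL(F)|$ possibilities.\qed
\end{proof}

\begin{theorem}\label{thm:method}
Let $D$ be an oriented graph on $v\ge2$ vertices with $\loc(D)\le s$, and let
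\[
\theta=\frac{\log(v/\ac(D))}{\log(vs)}.
\]
There is a constant $c>0$ such that, for all large $N$, some bipartite graph
$H$ has at most $N$ vertices, $|\LL(H)|\le N$, $\boxi(H)\ge cN^\theta$ and
$\dim(\LL(H))\ge cN^\theta$.
\end{theorem}
\begin{proof}
Let $D^1=D$ and $D^{r+1}=D[D^r]$. Since $|\LL(D)|\le2^v$, Lemma
\ref{lem:product} gives
\[
|\LL(D^r)|\le2^v\sum_{i=0}^{r-1}(vs)^i\le2^v(vs)^r,\qquad
\ac(D^r)\le\ac(D)^r.
\]
Choose the largest $r$ with $2^v(vs)^r\le N$, and let $H=H(D^r)$. This graph
has $2v^r\le N$ vertices. By Lemma \ref{lem:acyclic}, both $\boxi(H)$ and
$\dim(\LL(H))$ are at least
\[
\frac12\left(\frac{v}{\ac(D)}\right)^r=\frac12(vs)^{r\theta}
\ge\frac12\left(\frac{N}{2^vvs}\right)^\theta.
\]
\qed
\end{proof}

\subsection{An Immediate Application: Triangle-Free Graphs}
The next lemma is the deletion method of Krivelevich \cite{kriv}, which rests
on an inequality of Erd\H{o}s and Tetali \cite{et}. We include the proof since
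we need it for digraphs.

\begin{lemma}\label{lem:deletion}
Suppose that $\delta+4M\delta^2\le1/60$. Let $T$ be the random digraph on
$[M]$ in which each ordered pair of distinct vertices is an arc independently
with probability $\delta$. One can choose a triangle-free oriented spanning
subgraph $T'$ of $T$, as a function of $T$, such that for every fixed set $P$
of ordered pairs of distinct vertices,
\[
\Pr[T'\mbox{ has no arc in }P]\le2\exp(-\delta|P|/8).
\]
\end{lemma}
\begin{proof}
Call a set of arcs \emph{forbidden} if it is a $2$-cycle or consists of three
arcs forming a triangle. Take a maximal family of disjoint forbidden sets in
$T$, and delete all their arcs to get $T'$.

Let $\mu=\delta|P|$; we may assume $\mu>0$. The probability that $T$ has at
most $\mu/2$ arcs in $P$ is at most $e^{-\mu/8}$. If $T$ has more and all of
them are deleted, then $T$ contains $r=\lceil\mu/6\rceil$ disjoint forbidden
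sets that meet $P$. The expected number of forbidden sets of $T$ meeting $P$
is at most $|P|(\delta^2+4M\delta^3)\le\mu/60$. Disjoint sets of arcs appear
independently, so the probability of having $r$ disjoint ones is at most
$(\mu/60)^r/r!\le(e/10)^r\le e^{-\mu/6}$.\qed
\end{proof}

\begin{corollary}\label{cor:trianglefree}
For all large $M$, there is a triangle-free oriented graph $S$ on $M$ vertices
with $\ac(S)\le400\sqrt M\log M$.
\end{corollary}
\begin{proof}
Take $\delta=1/(20\sqrt M)$ and $r=\lceil400\sqrt M\log M\rceil$. A fixed
sequence of $r$ distinct vertices has no backward arc in $T'$ with probability
at most $2\exp(-\delta r(r-1)/16)\le2M^{-5(r-1)/4}$. There are at most $M^r$
such sequences.\qed
\end{proof}

\begin{remark}\label{rem:half}
A triangle-free oriented graph has $\loc\le2$. So Theorem \ref{thm:method} and
Corollary \ref{cor:trianglefree} give the exponent $1/2-o(1)$, the same as
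projective planes. Triangle-free graphs cannot do better: their neighbourhoods
are independent, which forces $\ac(D)=\Omega(\sqrt v)$. To go further, we need
degrees well above $\sqrt v$ and arcs inside neighbourhoods, while keeping
$\loc(D)$ small.
\end{remark}

\section{The Construction}
This section is devoted to the following theorem.

\begin{theorem}\label{thm:gadget}
For every sufficiently large integer $t$, there is an oriented graph $D$ with
\[
t^{19}/2\le|V(D)|\le2t^{19},\qquad\loc(D)\le6,\qquad\ac(D)\le2t^9\log^7t.
\]
\end{theorem}

Throughout the section, ``with high probability'' refers to $t\to\infty$, and
\[
\ell=\log t,\qquad M=t^{14},\qquad\delta=\frac1{t^9\ell},\qquad
k=\lceil t^9\ell^3\rceil,\qquad h=\frac{k\ell^2}{t^4}.
\]
There are two colours, $1$ and $2$. Whenever $i$ denotes a colour, $j$ denotes
the other one.

\subsection{Points, Clusters and Hosts}
For each colour $i$, let $\CC_i$ be a copy of $[M]\times[t^3]$. Its $t^{17}$
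elements are the \emph{$i$-clusters}. The \emph{label} of a cluster is its
first coordinate. Let $V_0$ contain each element of $\CC_1\times\CC_2$
independently with probability $t^{-15}$. The elements of $V_0$ are called
\emph{points}. A point $(C_1,C_2)$ \emph{lies in} the two clusters $C_1$ and
$C_2$, and its \emph{$i$-label} is the label of $C_i$.

For a family $\FF$ of $i$-clusters and $x\in[M]$, let $g_\FF(x)$ be the number
of points that lie in a member of $\FF$ and have $j$-label $x$.

\begin{lemma}\label{lem:points}
With high probability, $V_0$ has the following properties.
\begin{enumerate}
\item[\textnormal{(a)}] $|V_0|\ge\frac23t^{19}$, and every cluster contains at
most $2t^2$ points.
\item[\textnormal{(b)}] If $\FF$ is a family of at most $k$ clusters of one
colour, and $Y\subseteq[M]$ has $|Y|\le k$, then
$\sum_{x\in Y}g_\FF(x)\le k\ell^2$.
\item[\textnormal{(c)}] Let $X_1,X_2,Y_1,Y_2\subseteq[M]$ be any sets with
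$|X_i|\le k$ and $|Y_i|\le h$. Let $\cA_i$ be the set of $i$-clusters that
have their label in $X_i$ or contain a point with $j$-label in $Y_j$. Then at
most $t^9\ell^7$ points of $\cA_1\times\cA_2$ have their $1$-label outside
$Y_1$ and their $2$-label outside $Y_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The two counts are binomial with means $t^{19}$ and $t^2$. Apply the
Chernoff bounds and take a union bound over the $2t^{17}$ clusters.

(b) For fixed $\FF$ and $Y$, the sum is binomial with mean at most
$k\cdot kt^3\cdot t^{-15}\le k$. By (\ref{eqn:chernoff}), it exceeds $k\ell^2$
with probability at most $2^{-k\ell^2}$. There are $\exp(O(k\ell))$ choices
for $\FF$ and $Y$.

(c) Fix the four sets. Expose the membership in $V_0$ of all pairs whose
$1$-label is in $Y_1$ or whose $2$-label is in $Y_2$. This determines $\cA_1$
and $\cA_2$. An outcome that is compatible with (a) satisfies
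\[
|\cA_i|\le kt^3+h\cdot t^3\cdot2t^2\le2kt^3\qquad(i=1,2).
\]
The pairs counted in (c) have not been exposed. So, given such an outcome, the
count is binomial with mean at most $4k^2t^6t^{-15}=O(t^9\ell^6)$. By
(\ref{eqn:chernoff}), it exceeds $t^9\ell^7$ with probability at most
$2^{-t^9\ell^7}$. The number of choices for the four sets is at most
$(M+1)^{4k}=\exp(O(t^9\ell^4))$.\qed
\end{proof}

Let $T_1$ and $T_2$ be random digraphs on $[M]$ with arc probability $\delta$,
independent of each other and of $V_0$. We call them the \emph{hosts}. Let
$T_i'\subseteq T_i$ be as in Lemma \ref{lem:deletion}, and let $U_i$ be the
underlying graph of $T_i$. Two labels are \emph{$i$-close} if their distance
in $U_i$ is at most $2$. In particular, every label is $i$-close to itself.

\begin{lemma}\label{lem:close}
With high probability, for both colours $i$ and all $g:[M]\to[0,\infty)$,
\begin{equation}\label{eqn:close}
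\sum_{(x,y)\ i\textnormal{-close}}g(x)g(y)\ \le\
\frac{8}{t^4\ell^2}\|g\|_1^2+2t^5\|g\|_2^2.
\end{equation}
\end{lemma}
\begin{proof}
The graph $U_i$ is distributed as $\mathcal{G}(M,\delta')$ with
$\delta'=2\delta-\delta^2$. Let $A$ be its adjacency matrix plus the identity.
The $(x,y)$ entry of $A^2$ is at least $1$ when $x$ and $y$ are $i$-close.
Hence the left side of (\ref{eqn:close}) is at most $\|Ag\|_2^2$.

By Theorem \ref{thm:norm}, with high probability
$\|A-\delta'J\|\le C\sqrt{2t^5/\ell}+1\le t^{5/2}$. In that case
\[
\|Ag\|_2^2\le2\|\delta'Jg\|_2^2+2t^5\|g\|_2^2
\le8\delta^2M\|g\|_1^2+2t^5\|g\|_2^2,
\]
and $\delta^2M=t^{-4}\ell^{-2}$.\qed
\end{proof}

\begin{definition}
Two $i$-clusters \textbf{conflict} if a point of one and a point of the other
have $j$-close $j$-labels. An $i$-cluster is \textbf{bad} if two distinct
points in it have $j$-close $j$-labels. For $i$-clusters $C$ and $C'$, we
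write $C\Rightarrow C'$ if they do not conflict and $T_i'$ has an arc from the
label of $C$ to the label of $C'$.
\end{definition}

\begin{lemma}\label{lem:bad}
With high probability, at most $t^{17}/\ell$ clusters are bad.
\end{lemma}
\begin{proof}
Fix hosts that satisfy (\ref{eqn:close}). Taking $g\equiv1$ shows that at most
$9t^{24}/\ell^2$ ordered pairs of labels are $j$-close. So at most
$9t^{30}/\ell^2$ pairs of distinct $j$-clusters have $j$-close labels. Each
such pair makes a given $i$-cluster bad with probability $t^{-30}$. The
expected number of bad clusters is therefore at most $18t^{17}/\ell^2$, and
Markov's inequality applies.\qed
\end{proof}

\begin{definition}
A family $\FF$ of $i$-clusters is \textbf{spread} if its members have distinct
labels and $g_\FF(x)\le t^4$ for all $x\in[M]$.
\end{definition}

\begin{lemma}\label{lem:spread}
With high probability, the following holds for both colours. For every spread
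family of $k$ clusters and every ordering $C^1,\dots,C^k$ of it, there are
$a<b$ with $C^b\Rightarrow C^a$.
\end{lemma}
\begin{proof}
Consider the colour $i$. Fix $V_0$ satisfying Lemma \ref{lem:points} and $T_j$
satisfying (\ref{eqn:close}). This determines which families of $i$-clusters
are spread and which pairs of $i$-clusters conflict. The host $T_i$ is still
random.

Let $\FF$ be a spread family of size $k$, and write $g=g_\FF$. By Lemma
\ref{lem:points}(a), $\|g\|_1\le2t^2k$. By Lemma \ref{lem:points}(b), the $k$
largest values of $g$ sum to at most $k\ell^2$, and so every other value is at
most $\ell^2$. Therefore
\[
\|g\|_2^2\le t^4\cdot k\ell^2+\ell^2\cdot2t^2k\le2kt^4\ell^2.
\]
By (\ref{eqn:close}), the number of conflicting pairs in $\FF$ is at most
\[
\frac{32k^2}{\ell^2}+4kt^9\ell^2\le\frac{5k^2}{\ell}.
\]
Given an ordering of $\FF$, let $P$ consist of the pairs (label of $C^b$,
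label of $C^a$) for which $a<b$ and the two clusters do not conflict. The
labels are distinct, so $|P|\ge\binom k2-5k^2/\ell\ge k^2/4$. By Lemma
\ref{lem:deletion}, the probability that $T_i'$ has no arc in $P$ is at most
\[
2\exp(-\delta k^2/32)\le2\exp(-k\ell^2/32).
\]
There are at most $t^{17k}=\exp(17k\ell)$ ordered families, so a union bound
finishes the proof.\qed
\end{proof}

\subsection{The Oriented Graph and Its Local Lattices}
Fix $V_0$, $T_1$ and $T_2$ for which the conclusions of Lemmas
\ref{lem:points}, \ref{lem:bad} and \ref{lem:spread} hold. By Corollary
\ref{cor:trianglefree}, fix a triangle-free oriented graph $S$ on $2t^2$
vertices with $\ac(S)=O(t\ell)$.

The vertices of $D$ are the points that lie in no bad cluster. Thus
\[
2t^{19}\ge|V(D)|\ge\tfrac23t^{19}-2t^2\cdot t^{17}/\ell\ge t^{19}/2.
\]
For each colour $i$, there are two kinds of arcs of colour $i$.
\begin{enumerate}
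\item \textbf{Short arcs.} On the vertices of each $i$-cluster, place a copy
of an induced subgraph of $S$ of the right size.
\item \textbf{Long arcs.} Whenever $C\Rightarrow C'$ for $i$-clusters $C$ and
$C'$, add all arcs from the vertices in $C$ to the vertices in $C'$.
\end{enumerate}

\begin{observation}\label{obs:arcs}
The ends of an arc of colour $i$ have $i$-labels that are equal or adjacent in
$U_i$. Their $j$-labels are not $j$-close.
\end{observation}
\begin{proof}
The ends of a short arc lie in one $i$-cluster, which is not bad. The ends of
a long arc lie in two $i$-clusters that have adjacent labels and do not
conflict.\qed
\end{proof}

It follows that no two vertices are joined by arcs of both colours. Within
colour $i$, short arcs join vertices with equal $i$-labels and long arcs join
vertices with different $i$-labels. Since $S$ and $T_i'$ are oriented, $D$ is
an oriented graph.

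\begin{lemma}\label{lem:triangle}
In every triangle of $D$, the three arcs have the same colour, and exactly one
of them is short.
\end{lemma}
\begin{proof}
Suppose that two arcs have colour $j$ and the third has colour $i$. By
Observation \ref{obs:arcs} applied to the first two arcs, the ends of the
third have $j$-close $j$-labels. This contradicts the same observation applied
to the third arc.

So all three arcs have one colour $i$. They are not all long, since $T_i'$ is
triangle-free. If two were short, then all three vertices would lie in one
$i$-cluster and form a triangle of $S$.\qed
\end{proof}

\begin{lemma}\label{lem:local}
$\loc(D)\le6$.
\end{lemma}
\begin{proof}
Fix a vertex $p$. Divide its in-neighbours $q$ into four classes, according to
the colour of the arc $q\to p$ and to whether it is short or long. We show
that for each $r\in N^+(p)$, the set $\Gamma_D(\{p,r\})$ is one of these
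classes. Let $i$ be the colour of $p\to r$.

Suppose that $p\to r$ is short. If $q\in\Gamma_D(\{p,r\})$, then $q\to p$ is
long and has colour $i$, by Lemma \ref{lem:triangle}. Conversely, if $q\to p$
is a long arc of colour $i$, then $q\to r$, since $p$ and $r$ lie in the same
$i$-cluster.

Suppose that $p\to r$ is long. If $q\in\Gamma_D(\{p,r\})$, then by Lemma
\ref{lem:triangle} the arcs $q\to p$ and $q\to r$ have colour $i$ and exactly
one of them is short. If $q\to r$ were short, the long arcs $q\to p$ and
$p\to r$ would come from a $2$-cycle of $T_i'$. So $q\to p$ is short.
Conversely, if $q\to p$ is a short arc of colour $i$, then $q\to r$, since $q$
and $p$ lie in the same $i$-cluster.

Every member of $\LL_p(D)$ is either $\Gamma_D(\{p\})$ or an intersection of
sets $\Gamma_D(\{p,r\})$ with $r\in N^+(p)$. The four classes are disjoint, so
such an intersection is a class or is empty.\qed
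\end{proof}

\subsection{Acyclic Sets}
\begin{lemma}\label{lem:small}
$\ac(D)\le2t^9\ell^7$.
\end{lemma}
\begin{proof}
Let $Z$ be an acyclic set, ordered so that all its arcs point forwards. For
each colour $i$, let $\FF_i$ be an inclusion-maximal spread family among the
$i$-clusters that contain a vertex of $Z$.

We claim that $|\FF_i|<k$. Otherwise, take $k$ of its members; they form a
spread family. Choose a vertex of $Z$ in each of them, and order the clusters
as these vertices are ordered in $Z$. Lemma \ref{lem:spread} then gives a long
arc that points backwards, which is impossible.

Let $X_i$ be the set of labels of the members of $\FF_i$, and let
\[
Y_j=\{x\in[M]:g_{\FF_i}(x)=t^4\}.
\]
Then $|X_i|<k$. Lemma \ref{lem:points}(b) gives
$t^4\min\{k,|Y_j|\}\le k\ell^2$, and hence $|Y_j|\le h$. Define $\cA_1$ and
$\cA_2$ from these four sets as in Lemma \ref{lem:points}(c).

Let $C$ be an $i$-cluster that contains a vertex of $Z$. It is not bad, so its
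points have distinct $j$-labels. If $C\notin\cA_i$, then its label is outside
$X_i$ and none of its points has $j$-label in $Y_j$. In that case
$\FF_i\cup\{C\}$ is a larger spread family, contrary to maximality. It follows
that $Z\subseteq\cA_1\times\cA_2$.

By Lemma \ref{lem:points}(c), all but at most $t^9\ell^7$ vertices of $Z$ lie
in an $i$-cluster with label in $Y_i$, for some $i$. There are at most $2ht^3$
such clusters. Because of the short arcs, each of them contains at most
$\ac(S)$ vertices of $Z$. Therefore
\[
|Z|\le t^9\ell^7+2ht^3\cdot O(t\ell)=t^9\ell^7+O(t^9\ell^6)\le2t^9\ell^7.
\]
\qed
\end{proof}
Lemmas \ref{lem:local} and \ref{lem:small} complete the proof of Theorem
\ref{thm:gadget}.

\subsection{Consequences}\label{sec:cons}
\begin{theorem}\label{thm:main}
For every $\epsilon>0$ and all sufficiently large $N$, there is a bipartite
graph $H$ with at most $N$ vertices and $|\LL(H)|\le N$ such that
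\[
\boxi(H)\ge N^{10/19-\epsilon}\qquad\mbox{and}\qquad
\dim(\LL(H))\ge N^{10/19-\epsilon}.
\]
\end{theorem}
\begin{proof}
For the graph $D$ of Theorem \ref{thm:gadget} and $s=6$, the exponent in
Theorem \ref{thm:method} satisfies
\[
\theta\ge\frac{\log\bigl(t^{10}/(4\log^7t)\bigr)}{\log(12t^{19})}.
\]
The right side tends to $10/19$. Fix $t$ so that $\theta>10/19-\epsilon$, and
apply Theorem \ref{thm:method}.\qed
\end{proof}

Adding a chain above the top of a lattice does not lower its dimension, so the
lattice may be taken to have exactly $N$ elements.

\begin{corollary}
$f(d)\le d^{19/10+o(1)}$. In particular, $f(d)$ is not $\Theta(d^2)$.
\end{corollary}

\section{An Upper Bound for Lattices}\label{sec:upper}
\begin{theorem}\label{thm:upper}
For all sufficiently large $N$, every lattice $L$ with $N$ elements satisfies
\[
\dim(L)\le N\exp\left(-\tfrac1{200}\log^{1/3}N\right).
\]
\end{theorem}

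Let $I=\{(a,b)\in L^2:a\not\le b\}$. Make $I$ into a loopless digraph by
putting $(a,b)\to(a',b')$ when $a\le b'$. If $Z\subseteq I$ is acyclic, then
some linear extension of $L$ has $b<a$ for all $(a,b)\in Z$. Indeed, a cycle
created by adding these relations to $L$ would have the form
$b_1<a_1\le b_2<a_2\le\dots\le b_1$, which is a directed cycle in $Z$. So
$\dim(L)$ is at most the number of acyclic sets needed to cover $I$.

We use the following standard fact, which follows from two applications of
Jensen's inequality.

\begin{observation}\label{obs:jensen}
Suppose that independent random elements $x$ and $y$ satisfy some relation
with probability $\rho$. Take $r$ copies of $x$ and $r$ copies of $y$, all
independent. Then all $r^2$ pairs satisfy the relation with probability at
least $\rho^{r^2}$.
\end{observation}

In this section, let
\[
m=\left\lfloor\tfrac1{100}\log^{1/3}N\right\rfloor,\qquad K=2^m,\qquad
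\eta=\exp(-2\log^{2/3}N),\qquad\sigma=\tfrac12\eta^m.
\]
Note that $\sigma\ge\frac12N^{-1/50}$, and that $K$ and $1/\eta$ are both
$N^{o(1)}$.

\begin{lemma}\label{lem:weight}
Let $N$ be large. For every probability distribution $\mu$ on $I$, there is an
acyclic set $Z$ with $\mu(Z)\ge K/(4N)$.
\end{lemma}
\begin{proof}
We may assume that every acyclic set has measure at most $N^{-9/10}$. Let
$\rho$ be the probability that two independent samples from $\mu$ form a
$2$-cycle.

\begin{clm}\label{clm:twocycles}
$\rho\le N^{-2/25}$.
\end{clm}
\begin{proof}
For $x,y\in L$, let $U(x,y)=\{(a,b)\in I:a\le x,\ y\le b\}$. Fix $x$ and $y$,
and write $U=U(x,y)$ and $U'=U(y,x)$. The \emph{trace} of a member of $U$ is
the set of its out-neighbours in $U$. There are no loops, so the members with
a given trace span no arc. Hence $U$ has at least $\mu(U)N^{9/10}$ different
traces, and the same reasoning applies to $U'$.

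Let $(a,b)\in U$ and $(a',b')\in U'$. For every $(c,d)\in U$ we have
$a'\le y\le d$, so $a\vee a'\le d$ if and only if $a\le d$. Thus the element
$a\vee a'$ determines the trace of $(a,b)$ in $U$. By symmetry it also
determines the trace of $(a',b')$ in $U'$. It follows that
$\mu(U)\mu(U')N^{9/5}\le N$, that is, $\mu(U)\mu(U')\le N^{-4/5}$.

Now take ten independent samples $(a_i,b_i)$ and $(a_i',b_i')$, $i\in[5]$.
Suppose that each of the first five forms a $2$-cycle with each of the last
five. Put $x=\bigvee a_i$ and $y=\bigvee a_i'$. Then the first five lie in
$U(x,y)$ and the last five lie in $U(y,x)$. By Observation \ref{obs:jensen},
\[
\rho^{25}\le\sum_{x,y\in L}\bigl(\mu(U(x,y))\,\mu(U(y,x))\bigr)^5
\le N^2\cdot N^{-4}.
\]
\qed
\end{proof}

Let $\pi$ be the distribution of the first coordinate under $\mu$. For
$\pi(a)>0$ and $x\in L$, let $w(x,a)$ be the probability that a sample from
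$\mu$ has second coordinate at least $x$, given that its first coordinate is
$a$. Then $w(a,a)=0$, and
\begin{equation}\label{eqn:rho}
\sum_{a,a'}\pi(a)\pi(a')\,w(a,a')\,w(a',a)=\rho.
\end{equation}
Let $A_0=\{a:\pi(a)\ge1/(2N)\}$, so that $\pi(A_0)\ge1/2$. It suffices to find
distinct $a_1,\dots,a_K\in A_0$ with
\begin{equation}\label{eqn:goal}
\sum_{i<j}w(a_j,a_i)\le\frac12.
\end{equation}
Indeed, let $Z$ consist of the pairs $(a_i,b)\in I$ such that $a_j\not\le b$
for all $j>i$. Every arc of $Z$ increases the index, so $Z$ is acyclic. By
(\ref{eqn:goal}), $\mu(Z)\ge\frac12\sum_i\pi(a_i)\ge K/(4N)$.

For a nonempty set $A\subseteq A_0$, let $\pi_A$ and $\mu_A$ denote $\pi$ and
$\mu$ conditioned on the first coordinate lying in $A$. Let
$\delta(A)=\Ex\,w(a',a)$, where $a$ and $a'$ are independent samples from
$\pi_A$.

\paragraph{\textbf{Case 1:} some $A\subseteq A_0$ has $\pi(A)\ge\sigma$ and
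$\delta(A)<1/(4K^2)$.}
Sample $a_1,\dots,a_K$ independently from $\pi_A$. The sum in
(\ref{eqn:goal}) has mean at most $1/8$, so (\ref{eqn:goal}) holds with
probability at least $3/4$. The members of $I$ with a given first coordinate
span no arc, so $\pi(a)\le N^{-9/10}$ for all $a$. Hence the probability of a
repetition is at most $K^2N^{-9/10}/\sigma=o(1)$. This settles Case 1.

\paragraph{\textbf{Case 2:} every $A\subseteq A_0$ with $\pi(A)\ge\sigma$ has
$\delta(A)\ge1/(4K^2)$.}
Here we split sets repeatedly, in the manner of Erd\H{o}s and Hajnal
\cite{eh}.

\begin{clm}\label{clm:split}
Every $A\subseteq A_0$ with $\pi(A)\ge\sigma$ has disjoint subsets $A'$ and
$A''$, each of $\pi$-measure at least $\eta\pi(A)$, such that
$w(a',a'')\ge\eta$ for all $a'\in A'$ and $a''\in A''$.
\end{clm}
\begin{proof}
Let $r=\lceil\log^{1/3}N\rceil$. Independently, take $r$ samples $a_i$ from
$\pi_A$ and the second coordinates $b_j$ of $r$ samples from $\mu_A$. By
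Observation \ref{obs:jensen}, we have $a_i\le b_j$ for all $i,j$ with
probability at least $(4K^2)^{-r^2}$. In that event, $\bigvee a_i$ lies above
every $a_i$ and below every $b_j$. So some $x\in L$ satisfies
\[
\pi_A\{a:a\le x\}\cdot\mu_A\{(a,b):x\le b\}\ \ge\ (4K^2)^{-r}N^{-1/r}\ \ge\
2\eta.
\]
The last inequality holds since
$r\log(4K^2)+(\log N)/r\le1.1\log^{2/3}N$ for large $N$.

Put $A'=\{a\in A:a\le x\}$ and $A''=\{a\in A:w(x,a)\ge\eta\}$. The first
factor above is $\pi_A(A')$, so $\pi_A(A')\ge2\eta$. The second factor is the
mean of $w(x,a)$ under $\pi_A$, so $\pi_A(A'')\ge\eta$. For $a'\in A'$ and
$a''\in A''$ we have $w(a',a'')\ge w(x,a'')\ge\eta$. The two sets are disjoint
because $w(a,a)=0$.\qed
\end{proof}

Apply Claim \ref{clm:split} to $A_0$, then to both resulting sets, and so on
for $m$ rounds. We obtain disjoint sets $A_1,\dots,A_K$, each of measure at
least $\sigma$, such that $w(a,a')\ge\eta$ whenever $a\in A_i$, $a'\in A_j$
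and $i<j$. Sample the $a_i$ independently from the distributions $\pi_{A_i}$.
For $i<j$, equation (\ref{eqn:rho}) gives
\[
\Ex\,w(a_j,a_i)\le\frac1\eta\,\Ex\bigl[w(a_j,a_i)\,w(a_i,a_j)\bigr]
\le\frac{\rho}{\eta\sigma^2}.
\]
By Claim \ref{clm:twocycles}, the sum in (\ref{eqn:goal}) has mean at most
$4K^2N^{-1/25}/\eta=o(1)$. So some choice satisfies (\ref{eqn:goal}).\qed
\end{proof}

\begin{proof}[of Theorem \ref{thm:upper}]
Cover $I$ greedily, each time applying Lemma \ref{lem:weight} to the uniform
distribution on the pairs not yet covered. Each step covers a fraction at
least $K/(4N)$ of them, and $|I|\le N^2$. Hence
$\dim(L)\le1+8N(\log N)/K$. Since $(\log2)/100>1/200$, the stated bound
follows for large $N$.\qed
\end{proof}

With Observation \ref{obs:boxdim}, this gives the following.

\begin{corollary}
For large $d$, $f(d)\ge d\exp(\frac1{200}\log^{1/3}d)$. For large $N$, every
bipartite graph $H$ with $|\LL(H)|=N$ satisfies
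$\boxi(H)\le N\exp(-\frac1{200}\log^{1/3}N)+2$.
\end{corollary}

\section{Limits of the Spectral Bound}\label{sec:spec}

\subsection{Bipartite Graphs with Few Maximal Bicliques}
The spectral lower bounds of \cite{acs} are $O(k^2/\lambda^2)$. For bipartite
graphs of density at most $1/2$, the next theorem shows that they cannot
exceed the order of magnitude conjectured by F\"uredi and Kahn.

\begin{theorem}\label{thm:barrier}
Let $H$ be a $k$-regular balanced bipartite graph on $2n$ vertices, where
$1\le k\le n/2$. Let $\lambda$ be the second largest singular value of its
bipartite incidence matrix $Q$. Then $k^2/\lambda^2\le4\sqrt{|\LL(H)|}$.
\end{theorem}
\begin{proof}
We have $\|Q-\frac knJ\|=\lambda$. So a biclique with sides $X$ and $Y$
satisfies $(1-k/n)|X||Y|\le\lambda\sqrt{|X||Y|}$, which gives
$|X||Y|\le4\lambda^2$.

Let $A$ and $B$ be the parts of $H$. Count the quadruples
$(u,u',w,w')\in A^2\times B^2$ in which both $u,u'$ are adjacent to both
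$w,w'$. Their number is the trace of $(QQ^T)^2$, which is at least $k^4$. Each
quadruple lies in a maximal biclique, and each maximal biclique contains at
most $16\lambda^4$ of them. Hence $k^4\le16\lambda^4|\LL(H)|$.\qed
\end{proof}

\subsection{Tightness of the Logarithmic Factor}
\begin{theorem}\label{thm:tight}
There is a sequence of connected regular graphs with $k^2/\lambda^2\to\infty$
whose boxicity is at most $25$ times the right side of (\ref{eqn:acs}).
\end{theorem}
\begin{proof}
Let $R$ be a large integer and $p=R^2$. The vertices of $G$ are the sequences
$x=(x_1,\dots,x_R)$ of distinct elements of $[p]$; let $n$ be their number.
Put
\[
W(x,y)=|\{(i,j):ij\le R,\ x_i=y_j\}|,
\]
and join $x$ to $y$ when $W(x,y)=0$. There are no loops, as $W(x,x)\ge1$. The
permutations of $[p]$ act transitively on $G$, so $G$ is regular, of degree
$k$ say.

\paragraph{Boxicity.}
For $e\in[p]$, let $\omega_e(x)$ be the position of $e$ in $x$, or $R+1$ if
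$e$ does not occur in $x$. Join distinct $x$ and $y$ in $I_e$ when
$\omega_e(x)\omega_e(y)>R$. Each $I_e$ is a threshold graph and hence an
interval graph. Their intersection is $G$, so $\boxi(G)\le R^2$.

\paragraph{Degree.}
There are $\tau=(1+o(1))R\log R$ pairs $(i,j)$ with $ij\le R$, and every row
of $W$ sums to $n\tau/p$. The adjacency matrix of $G$ is $J-W+E$, where
\[
E(x,y)=\max\{W(x,y)-1,0\}\le\binom{W(x,y)}2.
\]
For fixed $x$ and a uniformly random $y$, two different equations $x_i=y_j$
hold together with probability at most $1/(p(p-1))$. So the row sums of $E$,
and hence also $\|E\|$, are $O(nR^{-2}\log^2R)$. It follows that
$n-k-1=(1+o(1))n(\log R)/R$. In particular $k=(1-o(1))n$, and $G$ is
connected.

\paragraph{Eigenvalues.}
Let $\phi:V(G)\to\mathbb{R}$ have sum zero. Define $g_i:[p]\to\mathbb{R}$ by
$g_i(e)=\sum_{x:x_i=e}\phi(x)$; each $g_i$ also has sum zero. Let
$\Sigma=\sum_i\|g_i\|_2^2$ and $\psi(x)=\sum_ig_i(x_i)$. Then
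$\langle\phi,\psi\rangle=\Sigma$, and
\[
\|\psi\|_2^2=\frac np\Sigma-\frac n{p(p-1)}\sum_{i\ne j}\langle g_i,g_j\rangle
=\frac n{p-1}\Sigma-\frac n{p(p-1)}\Bigl\|\sum_ig_i\Bigr\|_2^2
\le\frac n{p-1}\Sigma.
\]
By the Cauchy--Schwarz inequality, $\Sigma\le\frac n{p-1}\|\phi\|_2^2$. Using
$2|\langle g_i,g_j\rangle|\le\sqrt{i/j}\,\|g_i\|_2^2+\sqrt{j/i}\,\|g_j\|_2^2$,
we get
\[
|\phi^TW\phi|=\Bigl|\sum_{ij\le R}\langle g_i,g_j\rangle\Bigr|
\le\sum_i\|g_i\|_2^2\sum_{j\le R/i}\sqrt{i/j}\le2\sqrt R\,\Sigma.
\]
Hence $|\lambda|\le2\sqrt R\,n/(p-1)+\|E\|=(2+o(1))nR^{-3/2}$, and so
$k^2/\lambda^2\ge(\frac14-o(1))R^3$.

The function $z/\log(1+z)$ is increasing. Therefore the right side of
(\ref{eqn:acs}) is at least
\[
(1-o(1))\,\frac{R^3}{12\log R}\cdot\frac{\log R}{2R}=(1-o(1))\frac{R^2}{24},
\]
while $\boxi(G)\le R^2$.\qed
\end{proof}

\begin{thebibliography}{99}
\bibitem{abc} A. Adiga, D. Bhowmick and L. S. Chandran. Boxicity and poset
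dimension. \emph{SIAM J. Discrete Math.} 25 (2011), 1687--1698.

\bibitem{acs} A. Adiga, L. S. Chandran and N. Sivadasan. Lower bounds for
boxicity. \emph{Combinatorica} 34 (2014), 631--655. arXiv:0806.3175.

\bibitem{bhp} C. Bir\'o, P. Hamburger and A. P\'or. Standard examples as
subposets of posets. \emph{Order} 32 (2015). arXiv:1311.6518.

\bibitem{dm} B. Dushnik and E. W. Miller. Partially ordered sets.
\emph{Amer. J. Math.} 63 (1941), 600--610.

\bibitem{eh} P. Erd\H{o}s and A. Hajnal. Ramsey-type theorems.
\emph{Discrete Appl. Math.} 25 (1989), 37--52.

\bibitem{ekt} P. Erd\H{o}s, H. A. Kierstead and W. T. Trotter. The dimension
of random ordered sets. \emph{Random Structures Algorithms} 2 (1991),
253--275.

\bibitem{et} P. Erd\H{o}s and P. Tetali. Representations of integers as the
sum of $k$ terms. \emph{Random Structures Algorithms} 1 (1990), 245--261.

\bibitem{fk} Z. F\"uredi and J. Kahn. Dimension versus size. \emph{Order} 5
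(1988), 17--20.

\bibitem{gnrs} B. Ganter, P. Nevermann, K. Reuter and J. Stahl. How small can
a lattice of order-dimension $n$ be? \emph{Order} 3 (1987), 345--353.

\bibitem{gmns} C. Groenland, R. Montgomery, R. Nenadov and L. Sauermann. Poset
dimension and maximum comparability degree. arXiv:2609.17344, 2026.

\bibitem{hhkp} Z. Hefty, P. Horn, D. King and F. Pfender. Improving $R(3,k)$
in just two bites. arXiv:2510.19718, 2025.

\bibitem{hmt} J. Hodor, P. Micek and W. T. Trotter. On dimension of posets
excluding a standard example. arXiv:2610.24774, 2026.

\bibitem{kriv} M. Krivelevich. Bounding Ramsey numbers through large deviation
inequalities. \emph{Random Structures Algorithms} 7 (1995), 145--155.

\bibitem{lr} J. Lei and A. Rinaldo. Consistency of spectral clustering in
stochastic block models. \emph{Ann. Statist.} 43 (2015), 215--237.

\bibitem{mu} M. Mitzenmacher and E. Upfal. \emph{Probability and Computing}.
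Cambridge University Press, 2005.

\bibitem{roberts} F. S. Roberts. On the boxicity and cubicity of a graph. In
\emph{Recent Progress in Combinatorics}, Academic Press, 1969, 301--310.

\bibitem{sw} A. Scott and D. R. Wood. Better bounds for poset dimension and
boxicity. \emph{Trans. Amer. Math. Soc.} 373 (2020), 2157--2172.

\bibitem{trotter} W. T. Trotter. \emph{Combinatorics and Partially Ordered
Sets: Dimension Theory}. Johns Hopkins University Press, 1992.
\end{thebibliography}

\end{document}
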